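\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the optimal Nash--Tognoli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Banecki has recently shown that a smooth embedding of a compact nonsingular real algebraic set $W$ into $\R^n$, where $n\geq \dim W+2$, can be approximated by algebraic embeddings whose images have nonsingular complexifications. This yields algebraic approximation of all compact submanifolds of $\R^n$. We give a short proof of his theorem, in which one coordinate is perturbed by a polynomial and a pole is added to another. In a separate section we settle the case $n=\dim W+1$, which he left as a conjecture.
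\end{abstract}
\maketitle

\section{Introduction}
Manifolds in this paper have no boundary and may be disconnected. Approximation always refers to the $\Cinf$-topology.

Nash \cite{Nash} asked whether a compact submanifold $M\subset\R^n$ can be moved by a small isotopy onto a nonsingular algebraic subset of $\R^n$. Hypersurfaces had been treated earlier by Seifert \cite{Seifert}. Tognoli \cite{Tognoli} gave a positive answer for $n>2\dim M$, and Ivanov \cite{Ivanov} relaxed this inequality. Akbulut and King \cite{AK} dispensed with it, at the price of either passing to $\R^{n+1}$ or allowing the algebraic set to have singular points away from the approximating manifold. The question was answered in full by Banecki:

\begin{thm}[{\cite[Theorem 1.3]{Ban}}]\label{thm:NT}
Every smooth compact submanifold of $\R^n$ can be approximated by sets of the form $X\cap\R^n$, where $X\subset\C^n$ is a nonsingular algebraic set defined over $\R$.
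\end{thm}

His main result, which we reprove here, also prescribes the isomorphism type of the approximating set:

\begin{thm}[{\cite[Theorem 1.4]{Ban}}]\label{thm:main}
Let $W$ be a compact nonsingular real algebraic set and let $i:W\to\R^n$ be a smooth embedding, with $n\geq\dim W+2$. Then every $\Cinf$-neighbourhood of $i$ contains a regular map $j:W\to\R^n$ such that:
\begin{enumerate}
\item $j$ maps $W$ biregularly onto a nonsingular algebraic subset of $\R^n$,
\item the Zariski closure of $j(W)$ in $\C^n$ is nonsingular.
\end{enumerate}
\end{thm}

Banecki conjectured that the same holds in codimension one. A further argument, which plays no part in the proof of Theorem \ref{thm:main}, confirms this:

\begin{thm}\label{thm:codim1}
Theorem \ref{thm:main} remains true for $n=\dim W+1$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:NT}]
By the Nash--Tognoli theorem \cite{Tognoli}, a compact submanifold $M\subset \R^n$ is the image of a smooth embedding $i:W\to\R^n$ of a compact nonsingular real algebraic set. In codimension at least two, apply Theorem \ref{thm:main} and let $X$ be the Zariski closure of $j(W)$ in $\C^n$. In codimension one the statement is classical \cite[Theorem 7.1]{BBK}, and it also follows in the same way from Theorem \ref{thm:codim1}. In codimension zero, $M$ is empty or equal to $\R^0$.
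\end{proof}

The proof in \cite{Ban} works with a singular algebraic set containing a copy of $W$. It shifts the real singular points along one axis, then shifts the complex ones along a second axis, and finally sends them all to infinity. It relies on two results of Akbulut and King \cite[Theorem 8 and Lemma 10]{AK}, on a strengthening of the latter, and on the openness of the space of embeddings of an arbitrary compact set.

We replace the two shifts by a single perturbation. Let $f$ be a polynomial approximation of $i$, extended to a complexification of $W$, and let $N$ be a neighbourhood of $W$ on which $f$ is an embedding. We add to $f_2$ a real function which vanishes on $W$ and is large at the relevant points outside $N$. The new idea is to choose this function so that on $N$ it depends only on $\im f$ and on $f_3,\dots,f_n$. The perturbation does not change these quantities, so it can be undone. The new map is therefore still an embedding on \emph{all} of $N$, including the region where the function grows, and no second shift is needed. Apart from this, the proof uses only the Weierstrass theorem and basic facts about finite maps.

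Several ideas are taken from earlier work. Starting from a finite map, pushing unwanted points away by a real function, and making that function polynomial by a partition of unity on the base all come from \cite{AK}. Keeping a spare coordinate and adding a pole to it is due to Banecki \cite{Ban}.

\section{Preliminaries}\label{sec:pre}
\subsection{Algebraic sets and polynomial maps}
Our terminology agrees with \cite{BCR} and \cite{Ban}. A complex algebraic set is \emph{defined over $\R$} if it is invariant under conjugation. It is \emph{nonsingular} at a point if near that point it is a complex manifold whose dimension is that of the whole set. A real algebraic set $W\subset\R^m$ is nonsingular if its Zariski closure $W_\C\subset\C^m$ is nonsingular at all points of $W$. A map of real algebraic sets is \emph{regular} if its coordinates are quotients of real polynomials with nowhere vanishing denominators. A \emph{real polynomial map} on $V\subset\C^m$ is the restriction of a polynomial map with real coefficients.

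We use the following standard facts. A polynomial map $V\to\C^s$ on an algebraic set is finite if and only if it is proper in the Euclidean topology. Such a map has finite fibres, sends algebraic subsets to algebraic sets of the same dimension, and stays finite when more coordinates are appended. If $\dim V\leq s$, then a generic linear map $\C^m\to\C^s$ is finite on $V$ (Noether normalisation), so the real linear maps with this property are dense among all real linear maps.

We write $e_1,\dots,e_n$ for the standard basis of $\C^n$. The projections $\pi_1$, $\pi_2$ and $\pi_{1,2}$ of $\C^n$ forget the indicated coordinates.

\subsection{Smooth maps}
Spaces of smooth maps carry the topology of locally uniform convergence of all derivatives. By the Weierstrass theorem, polynomials are dense in $\Cinf(\R^s,\R)$. A submanifold is approximated by sets of a given kind if its inclusion is a limit of maps whose images are of that kind.

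We say that a smooth map $F$ from a manifold to a Euclidean space \emph{embeds} a subset $E$ if $F|_E$ is injective and the differential $d_zF$ is injective for every $z\in E$.

\begin{obs}\label{obs:open}
If $F$ embeds a compact set $E$, then $E$ has a neighbourhood which is embedded by $F$ and by all maps close enough to $F$.
\end{obs}
\begin{proof}
Injectivity of the differential is an open condition. So if the statement fails, there are maps $F_\nu\to F$ and points $z_\nu\neq z'_\nu$, converging to $z,z'\in E$, with $F_\nu(z_\nu)=F_\nu(z'_\nu)$. Then $z=z'$. In a chart, any limit point of the unit vectors $(z_\nu-z'_\nu)/\|z_\nu-z'_\nu\|$ lies in $\ker d_zF$, a contradiction.
\end{proof}

\subsection{A preliminary result}
Let $V$ be a nonsingular complex algebraic set defined over $\R$, with coordinate ring $A$. For a finite real polynomial map $g:V\to\C^n$ put
\[
S(g):=\{x\in\C^n: g\text{ does not embed }g^{-1}(x)\}\subset g(V).
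\]
The next lemma is the usual criterion for a finite map to be a closed embedding; compare \cite[Observation 2.4]{Ban}.

\begin{lem}\label{lem:S}
The set $S(g)$ is algebraic and defined over $\R$. If a polynomial $p$ vanishes on $S(g)$ and $u:=p\circ g$, then $A[1/u]=\C[g_1,\dots,g_n,1/u]$.
\end{lem}
\begin{proof}
Consider the finite $\C[x_1,\dots,x_n]$-module $Q:=A/\C[g_1,\dots,g_n]$. Let $\mathfrak m$ be the maximal ideal of a point $x\in\C^n$. The maximal ideals of the finite-dimensional algebra $A/\mathfrak mA$ correspond to the points $z\in g^{-1}(x)$, and its tangent space at $z$ is $\ker d_zg$. Hence
\[
x\notin S(g)\iff A=\C+\mathfrak mA\iff Q=\mathfrak mQ.
\]
By Nakayama's lemma, $S(g)$ is therefore the zero set of the annihilator of $Q$. It is invariant under conjugation by its definition. By the Nullstellensatz a power of $p$ annihilates $Q$, which gives the second assertion.
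\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We need three lemmas. The first provides a polynomial map to start from, the second moves the set $S(g)$ aside, and the third sends it to infinity. The first two involve an index $r$, which for Theorem \ref{thm:main} will be $2$.

We begin with a version of \cite[Lemma 6]{AK} and \cite[Lemma 3.1]{Ban}.

\begin{lem}\label{lem:start}
Let $i:W\to\R^n$ be a smooth embedding of a compact nonsingular real algebraic set, and let $1\leq r\leq n-\dim W$. Up to a biregular isomorphism, $W$ is the real locus of a nonsingular algebraic set $V\subset\C^m$ defined over $\R$, and is Zariski dense in $V$. Moreover, $i$ can be approximated by restrictions of real polynomial maps $f:V\to\C^n$ for which $(f_{r+1},\dots,f_n)$ is finite.
\end{lem}
\begin{proof}
Let $q$ be the sum of the squares of real equations for the singular locus of $W_\C$. Then $q>0$ on $W$, and we take $V:=\{(z,t)\in W_\C\times\C: tq(z)=1\}$.

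Approximate $i$ by a real polynomial map $f$. The graph of $f:V\to\C^n$ has dimension at most $n-r$. So there is a real linear map $L:\C^{m+n}\to\C^{n-r}$, as close as we wish to the projection onto the last $n-r$ coordinates, which is finite on this graph. Replace the last $n-r$ coordinates of $f(z)$ by $L(z,f(z))$.
\end{proof}

From now on $W\subset V$ are as in Lemma \ref{lem:start}. The heart of the proof is the following lemma.

\begin{lem}\label{lem:key}
Let $f:V\to\C^n$ be a real polynomial map such that $f|_W$ is a smooth embedding and $\theta:=(f_{r+1},\dots,f_n)$ is finite. Let $K\subset\R^{n-r}$ be compact and let $C\in\R$. Then there is a real polynomial $\psi$, with $\psi|_W$ arbitrarily close to zero, such that the map $g:=f+\psi e_r$ satisfies
\[
\re x_r>C\quad\text{for all $x\in S(g)$ with $(x_{r+1},\dots,x_n)\in K$.}
\]
\end{lem}
\begin{proof}
The set $T:=\theta^{-1}(K)$ is compact. Fix $\Lambda\in\R$ with $\re f_r+\Lambda>C+1$ on $T$. At points of $W$ the differential of $f$ is the complexification of that of $f|_W$. So by Observation \ref{obs:open}, $f$ embeds a compact neighbourhood $N$ of $W$ in $V$, which we take invariant under conjugation. Since $f(\bar z)=\overline{f(z)}$ and $f|_N$ is injective, $\im f$ has no zeros in $N\setminus W$.

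We first construct a smooth perturbation of $f$. For $b\in K$ the fibre $\theta^{-1}(b)$ is finite, so for a small enough $\delta_b>0$ the set
\[
N_b:=\{z\in N:\|\im f(z)\|\leq\delta_b\}
\]
contains none of its non-real points. Let $c_b:V\to\{0,1\}$ be $0$ on $N_b$ and $1$ elsewhere. As $N_b$ is a compact neighbourhood of $W$, the function $c_b$ is $0$ near the real points of the fibre and $1$ near the other ones. The fibre is invariant under conjugation, so by interpolation some real polynomial $h_b$ agrees with $c_b$ on it. Since $\theta$ is proper, $b$ has an open neighbourhood $U_b\subset\C^{n-r}$ such that
\begin{equation}\label{eq:local}
c_b\text{ is locally constant and }|h_b-c_b|<\tfrac14\quad\text{on }\theta^{-1}(U_b).
\end{equation}
Choose finitely many points $b\in K$ and smooth functions $\varphi_b:\C^{n-r}\to\R$, with compact supports in $U_b$, such that $\sum_b\varphi_b=\Lambda$ on $K$. By \eqref{eq:local} the map
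\[
F:=f+\sum_b(\varphi_b\circ\theta)\,c_b\,e_r
\]
is smooth on $V$. Clearly $F=f$ on $W$, and $\re F_r=\re f_r+\Lambda>C+1$ on $T\setminus N$.

\begin{claim*}
The map $F$ embeds $N$.
\end{claim*}
Indeed, let $z,z'\in N$ satisfy $F(z)=F(z')$. Then $\theta(z)=\theta(z')$. As $F-f$ is real, we also have $\im f(z)=\im f(z')$, so $c_b(z)=c_b(z')$ for all $b$. It follows that $f(z)=f(z')$, and hence $z=z'$. Similarly, if $d_zF(v)=0$ then $d_z\theta(v)=0$, so \eqref{eq:local} gives $d_zf(v)=d_zF(v)=0$, and hence $v=0$. This proves the claim.

It remains to make $F$ polynomial. We use the classical polynomial $P(t):=3t^2-2t^3$ for improving approximate idempotents. It satisfies $|P(t)|\leq\frac78|t|$ for $|t|\leq\frac14$, and $P(1-t)=1-P(t)$. By \eqref{eq:local}, the real polynomials $P\circ\dots\circ P\circ h_b$ converge to $c_b$ uniformly on $\theta^{-1}(U_b)$. By Cauchy's estimates they also converge there in the $\Cinf$-topology. In the formula for $F$, first replace each $c_b$ by a sufficiently late term $q_b$ of this sequence. Then replace each $\varphi_b$ by a sufficiently close real polynomial $a_b$ in the real and imaginary parts of its argument. We obtain a smooth map
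\[
G:=f+\sum_b a_b(\re\theta,\im\theta)\,q_b\,e_r
\]
as close to $F$ on $V$ as we wish. In particular, we may assume that $G|_W$ is close to $f|_W$, that $\re G_r>C$ on $T\setminus N$ and, by Observation \ref{obs:open}, that $G$ embeds $N$.

Now define the real polynomial $\psi:=\sum_b a_b(\theta,0)\,q_b$, and let $g:=f+\psi e_r$. At every point $z\in T\cup W$ the vector $\theta(z)$ is real. Hence $g(z)=G(z)$, and $d_zg$ agrees with $d_zG$ on $\ker d_z\theta$, which contains $\ker d_zg$. Thus $g|_W$ is close to $f|_W$, and $g$ embeds $T\cap N$. Finally, if $(x_{r+1},\dots,x_n)\in K$ and $\re x_r\leq C$, then $g^{-1}(x)\subset T\cap N$, so $x\notin S(g)$.
\end{proof}

The last lemma is Banecki's final step \cite[Section 3]{Ban}, carried out on $V$ rather than on its image.

\begin{lem}\label{lem:pole}
Let $g:V\to\C^n$ be a real polynomial map such that $\pi_1\circ g$ is finite and $\pi_1(S(g))\cap\pi_1(g(W))=\emptyset$. Then $g|_W$ can be approximated by regular maps satisfying conditions \textup{(1)} and \textup{(2)} of Theorem \ref{thm:main}.
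\end{lem}
\begin{proof}
The set $\pi_1(S(g))$ is the image of $g^{-1}(S(g))$ under the finite map $\pi_1\circ g$, so it is algebraic and defined over $\R$. Let $p$ be the sum of the squares of real equations for it. The function $u:=p(g_2,\dots,g_n)$ is positive on $W$. On the affine variety $U:=\{z\in V:u(z)\neq0\}$, whose coordinate ring is $A[1/u]$, consider for real $\varepsilon\neq0$ the map
\[
j:=(g_1+\varepsilon/u,\ g_2,\dots,g_n).
\]
As $\varepsilon\to0$, the regular maps $j|_W$ converge to $g|_W$.

Let $R:=\C[j_1,\dots,j_n]\subset A[1/u]$. By finiteness, $g_1$ satisfies a monic equation over $\C[g_2,\dots,g_n]\subset R$, say of degree $D$. Multiplying it by $u^D$ and substituting $ug_1=uj_1-\varepsilon$, we get $\varepsilon^D\in uR$. Hence $R$ contains $1/u$, and therefore also $g_1$. By Lemma \ref{lem:S}, $R=A[1/u]$. This means that $j$ is an isomorphism of $U$ onto an algebraic set $X\subset\C^n$, which is then nonsingular.

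Since $j$ commutes with conjugation, so does its inverse, which is thus given by real polynomials. Therefore $j$ maps $W$ biregularly onto $X\cap\R^n$. As $W$ is Zariski dense in $U$, the Zariski closure of $j(W)$ is $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $f$ from Lemma \ref{lem:start} with $r=2$, so close to $i$ that $f|_W$ is an embedding. Apply Lemma \ref{lem:key} with $K=\theta(W)$ and a constant $C$ such that $f_2<C$ on $W$. We may assume that the resulting map $g=(f_1,g_2,\theta)$ also satisfies $g_2<C$ on $W$. A point $x$ with $\pi_1(x)\in\pi_1(g(W))$ then has $x_2<C$ and $(x_3,\dots,x_n)\in K$, so it does not lie in $S(g)$. The map $\pi_1\circ g=(g_2,\theta)$ is finite because $\theta$ is. Lemma \ref{lem:pole} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:codim1}}\label{sec:codim1}
In codimension one, Lemma \ref{lem:key} is available only for $r=1$, and no spare coordinate is left. However, the set $S(g)$ has codimension at least two, so it can be moved further by automorphisms of $\C^n$. For this we adapt the shear used in \cite[Lemma 3.3]{Ban}.

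If $n=1$, then $W$ is finite and we may take $j=i$. So let $n=\dim W+1\geq2$. We write points of $\C^n$ as $x=(x_1,x_2,y)$ and put $I:=[-1,1]$. After rescaling, $i(W)\subset(-1,1)^n$, and all approximations of $i$ below are taken to map $W$ into this open cube. Note that $S(\sigma\circ g)=\sigma(S(g))$ for every real polynomial automorphism $\sigma$ of $\C^n$.

To preserve finiteness we add high powers, as in Nagata's proof of Noether normalisation.

\begin{obs}\label{obs:growth}
Let $(\alpha,\beta):V\to\C\times\C^{n-2}$ be a finite map and let $h$ be a polynomial function on $V$. Then $|h|\leq c(1+|\alpha|+\|\beta\|)^D$ for some constants $c,D$, and the map $(h+\eta\alpha^k,\beta)$ is finite for all integers $k>D$ and all $\eta\neq0$.
\end{obs}
\begin{proof}
The bound follows from a monic equation for $h$ over $\C[\alpha,\beta]$. It shows that $\alpha$ is bounded on any set on which $\beta$ and $h+\eta\alpha^k$ are bounded. So the new map is proper.
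\end{proof}

\begin{lem}\label{lem:prep}
The map $i$ can be approximated by restrictions of real polynomial maps $g:V\to\C^n$ such that:
\begin{enumerate}
\item[(a)] $\pi_2\circ g$ is finite,
\item[(b)] $S(g)$ contains no point with $|x_1|\leq2$, $x_2\in\R$ and $y\in I^{n-2}$,
\item[(c)] $\pi_{1,2}$ is finite on $S(g)$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemmas \ref{lem:start} and \ref{lem:key} with $r=1$, $K=[-2,2]\times I^{n-2}$ and $C=2$. We get an approximation $g$ such that $\pi_1\circ g$ is finite and $\re x_1>2$ for all $x\in S(g)$ with $(x_2,y)\in K$. In particular, $g^{-1}(S(g))$ misses the Zariski dense set $W$, so $\dim S(g)\leq n-2$.

Compose $g$ with the shear $x\mapsto x+x_2^{2k}e_1$, which tends to the identity on $(-1,1)^n$ as $k\to\infty$. For large $k$, Observation \ref{obs:growth} gives (a). To get (b), it suffices to check that $\re x_1+x_2^{2k}>2$ for all points $x$ of the original set $S(g)$ with $x_2\in\R$ and $y\in I^{n-2}$. This is clear if $|x_2|\leq2$. If $|x_2|>2$, then Observation \ref{obs:growth} gives $|x_1|\leq c'|x_2|^D$ with constants independent of $x$, so the inequality holds once $k$ is large.

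By (a), the projection $\pi_2$ is now finite on $S(g)$. Its image has dimension at most $n-2$, so it lies in the zero set of a nonzero polynomial $H(x_1,y)$. Compose $g$ with the linear map $x\mapsto(x_1,x_2,y+x_1v)$, where $v\in\R^{n-2}$ is small and generic. The polynomial $H(x_1,y-x_1v)$ is monic in $x_1$ up to a constant factor, which gives (c). Condition (a) is unaffected. Condition (b) persists for small $v$, since $\pi_2$ is proper on $S(g)$: otherwise, letting $v\to0$ and passing to a convergent subsequence, we would find a point violating (b) for $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codim1}]
Take $g$ as in Lemma \ref{lem:prep}. By (c), the set $T:=\{x\in S(g):y\in I^{n-2}\}$ is compact. For $b\in I^{n-2}$, the first coordinates of the points of $T$ with $y=b$ form a finite set $E_b\subset\C$, invariant under conjugation. Choose a closed disc centred at $0$, of radius strictly between $1$ and $2$, whose boundary misses $E_b$. Around the points of $E_b$ outside it, choose closed discs of a common radius, so small that all the discs are disjoint. Let $L_b$ be the union of all these discs, and let $c_b:L_b\to\{0,1\}$ be $0$ on the first disc and $1$ on the others. By Runge's theorem, $c_b$ is a uniform limit of polynomials on $L_b$, and by symmetry these can be taken real. By (c), $b$ has an open neighbourhood $U_b\subset\R^{n-2}$ such that $x_1\in L_b$ for all $x\in T$ with $y\in U_b$.

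Fix $\Lambda\in\R$ with $\re x_2+\Lambda>1$ on $T$. Choose finitely many points $b$ and smooth real functions $\varphi_b$, with compact supports in $U_b$, whose sum is $\Lambda$ on $I^{n-2}$. Put
\[
\chi(x_1,y):=\sum_b\varphi_b(y)\,c_b(x_1),
\]
omitting the terms with $\varphi_b(y)=0$. This defines a continuous real function on $T$, and
\begin{equation}\label{eq:avoid}
x_2+\chi(x_1,y)\notin I\quad\text{for all }x\in T.
\end{equation}
Indeed, if $|x_1|\leq2$ then $x_2\notin\R$ by (b), and if $|x_1|>2$ then $\chi(x_1,y)=\Lambda$.

Approximate first the functions $c_b$, and then the functions $\varphi_b$, by real polynomials. This turns $\chi$ into a real polynomial $\psi(x_1,y)$ which is uniformly close to $\chi$ on $T$. Each $c_b$ vanishes on a complex neighbourhood of $I$, so by Cauchy's estimates $\psi$ can also be made $\Cinf$-close to zero on $I^{n-1}$. Consider the automorphism
\[
\sigma(x):=\bigl(x_1,\ x_2+\psi(x_1,y)+\eta x_1^k,\ y\bigr).
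\]
By (a) and Observation \ref{obs:growth}, we can fix $k$ so that $\pi_1\circ\sigma\circ g$ is finite for every real $\eta\neq0$. For small $\eta$, the map $\sigma\circ g$ approximates $i$ on $W$. Moreover, \eqref{eq:avoid} and the compactness of $T$ show that $\pi_1(\sigma(S(g)))$ misses $I^{n-1}$, which contains $\pi_1(\sigma(g(W)))$. Hence Lemma \ref{lem:pole} applies to $\sigma\circ g$.
\end{proof}

\end{document}
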